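\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Tropicalizing Resultants with One Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given supports $\cA=(A_1,\dots,A_k)$, Jensen and Yu showed that the tropical
polynomial systems having a common solution form the tropicalization of the
variety of solvable complex systems. We give a short proof of this theorem
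directly from the definition by initial ideals. For a tropical system with no
solution, we write down a determinant that vanishes on all solvable complex
systems and has a monomial initial form. Its rows are found by maximizing
strictly concave functions. The proof uses no theorem of tropical or algebraic
geometry, no subdivisions, and no generic choices.
\end{abstract}

\maketitle

\section{Introduction}

We consider the problem of describing the tropicalization of a sparse resultant
variety without knowing its equations. A tuple $\cA=(A_1,\dots,A_k)$ of point
configurations in $\ZZ^n$ determines two objects. The \emph{resultant variety}
$\cR(\cA)$ is the closure of the set of complex systems with these supports
that have a root in $(\CC^*)^n$. The \emph{tropical resultant} $\cT\cR(\cA)$ is
the set of tropical systems with these supports that have a solution in
$\RR^n$. Jensen and Yu proved that the second is the tropicalization of the
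first \cite[Theorem~2.4]{JY}, and their algorithms for resultant polytopes rest
on this theorem.

The proof in \cite{JY} tropicalizes an incidence variety, using the Fundamental
Theorem of Tropical Geometry and Kapranov's Theorem, and then applies the
projection theorem of \cite{ST}. One can instead apply the description in
\cite{DFS} of varieties parameterized by monomials in linear forms. In both
cases a general theorem supplies the hard step, which is to show that an
unsolvable tropical system is detected by some equation of $\cR(\cA)$.

In Section~\ref{sec:resultants} we prove the theorem by exhibiting such an
equation. As in \cite{JY}, the numbers $k$ and $n$ and the codimension of
$\cR(\cA)$ are arbitrary, and points may be repeated. We need only the
expansion of a determinant and an elementary fact about the maximum of a
strictly concave function.

The equation is a minor of a Macaulay matrix with a dominant diagonal. This
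idea is due to Canny and Emiris \cite{CE} and Sturmfels \cite{St}. Grigoriev
and Podolskii \cite{GP} showed that matrices of this kind certify tropical
unsolvability. The work closest to ours is that of Akian, B\'ereau and Gaubert
\cite{ABG}, who obtain such certificates from the Canny--Emiris construction,
that is, from a generically translated mixed subdivision. Our contribution is
Lemma~\ref{lem:rows}, in which a few lines about one explicit function take the
place of that construction.

Two consequences are given in Section~\ref{sec:consequences}. The different
proofs are compared in Section~\ref{sec:comparison}, and a remaining question
is stated in Section~\ref{sec:open}.

\section{Resultants}
\label{sec:resultants}

For $i=1,\dots,k$, let $A_i$ be a list of $m_i\geq 2$ points
$a_{i1},\dots,a_{im_i}\in\ZZ^n$, with repetitions allowed, and put
$m=\sum_i m_i$. Vectors $c\in(\CC^*)^m$ and $\omega\in\RR^m$ give Laurent
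polynomials and tropical polynomials
\[
f_i(x)=\sum_{j=1}^{m_i}c_{ij}x^{a_{ij}},
\qquad
F_i(X)=\min_{1\leq j\leq m_i}(\omega_{ij}+a_{ij}\cdot X).
\]

\begin{defn}
Let $Z$ be the set of $c\in(\CC^*)^m$ for which $f_1,\dots,f_k$ have a common
root in $(\CC^*)^n$. The \emph{resultant variety} $\cR(\cA)$ is the closure of
$Z$ in $(\CC^*)^m$. Its ideal $I\subseteq\CC[c]$ consists of the polynomials
vanishing on $Z$.
\end{defn}

\begin{defn}
A point $X\in\RR^n$ is a \emph{common solution} of $F_1,\dots,F_k$ if, for each
$i$, at least two indices $j$ attain the minimum in $F_i(X)$. The
\emph{tropical resultant} $\cT\cR(\cA)$ is the set of $\omega\in\RR^m$ for
which a common solution exists.
\end{defn}

The \emph{weight} of a monomial $c^u$ is $\omega\cdot u$. The initial form
$\init_\omega(g)$ of a nonzero polynomial $g$ is the sum of its terms of least
weight, and $\init_\omega(I)$ is the ideal generated by the initial forms of
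the nonzero elements of $I$. The tropicalization of $\cR(\cA)$ has support
\[
\cT(I)=\{\omega\in\RR^m:\init_\omega(I)\text{ contains no monomial}\}.
\]

\begin{thm}[{\cite[Theorem~2.4]{JY}}]
\label{thm:main}
For every tuple $\cA$ we have $\cT(I)=\cT\cR(\cA)$.
\end{thm}

\subsection{Choosing the rows of a matrix}

Fix $\omega\in\RR^m$. For $p\in\ZZ^n$ define
\[
G_p(X)=F_1(X)+\dots+F_k(X)-p\cdot X-\sqrt{1+|X|^2},
\]
where $|X|$ is the Euclidean norm. Each $F_i$ is concave and Lipschitz, and the
square root is strictly convex and Lipschitz. Put
\[
P=\{p\in\ZZ^n: G_p(X)\to-\infty\text{ as }|X|\to\infty\},
\qquad
h(p)=\max_X G_p(X)\quad(p\in P).
\]
The set $P$ is nonempty, since $G_p(X)\leq\sum_i\omega_{i1}-|X|$ for
$p=\sum_i a_{i1}$. It is also finite: if $L$ is a Lipschitz constant for $G_0$,
then $G_p(-sp)\geq G_0(0)+s|p|(|p|-L)$ for $s\geq0$, so every $p\in P$ has
$|p|\leq L$.

We will use the following fact.
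\begin{itemize}
\item[$(*)$] If a strictly concave function $H:\RR^n\to\RR$ has a local maximum
at $X$, then $H(Y)<H(X)$ for all $Y\neq X$, and $H(Y)\to-\infty$ as
$|Y|\to\infty$.
\end{itemize}
Indeed, $H$ strictly decreases along each ray from $X$. By compactness there is
an $\eta>0$ with $H\leq H(X)-\eta$ on the unit sphere centered at $X$, and
concavity gives $H(Y)\leq H(X)-\eta|Y-X|$ outside that sphere.

\begin{lem}
\label{lem:rows}
Suppose $\omega\notin\cT\cR(\cA)$. For every $p\in P$ there is a pair $(i,j)$
such that, for each $l\in\{1,\dots,m_i\}\setminus\{j\}$, the point
$q=p-a_{ij}+a_{il}$ lies in $P$ and
\begin{equation}
\label{eqn:dominant}
\omega_{il}-\omega_{ij}>h(q)-h(p).
\end{equation}
\end{lem}

\begin{proof}
Let $X$ maximize $G_p$. Since $X$ is not a common solution, there is an $i$ for
which only one index $j$ attains the minimum in $F_i(X)$. The function
\[
H(Y)=\sum_{r\neq i}F_r(Y)-(p-a_{ij})\cdot Y-\sqrt{1+|Y|^2}
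\]
is strictly concave. For $Y$ near $X$ we have $F_i(Y)=\omega_{ij}+a_{ij}\cdot
Y$, and hence $H(Y)=G_p(Y)-\omega_{ij}$. Thus $H$ has a local maximum at $X$,
with value $h(p)-\omega_{ij}$, and $(*)$ applies.

For $l\neq j$ and $q=p-a_{ij}+a_{il}$, the definitions give
\[
G_q(Y)-\omega_{il}=H(Y)+\bigl[F_i(Y)-\omega_{il}-a_{il}\cdot Y\bigr]
\quad\text{for all }Y\in\RR^n.
\]
The bracket is never positive, so $G_q(Y)\to-\infty$ and $q\in P$. Moreover,
the bracket is negative at $Y=X$, while $H(Y)<H(X)$ at every other $Y$. So the
right hand side is everywhere less than $H(X)=h(p)-\omega_{ij}$. Taking $Y$ to
maximize $G_q$ gives \eqref{eqn:dominant}.
\end{proof}

\subsection{The two inclusions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\omega\notin\cT\cR(\cA)$. For each $p\in P$ choose a pair
$(i_p,j_p)$ as in Lemma~\ref{lem:rows}. All exponents of the Laurent polynomial
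$x^{p-a_{i_pj_p}}f_{i_p}(x)$ lie in $P$. Treating the $c_{ij}$ as variables,
let $M$ be the $P\times P$ matrix whose row $p$ lists the coefficients of this
polynomial. If $c\in Z$ and $x\in(\CC^*)^n$ is a common root, then
$(x^q)_{q\in P}$ is a nonzero vector in the kernel of $M(c)$. Hence
$\det M\in I$.

Expanding the determinant by linearity in each row gives
\[
\det M=\sum\sgn(\sigma)\prod_{p\in P}c_{i_pl_p},
\]
where the sum runs over the choices of indices $(l_p)_{p\in P}$ for which
$\sigma:p\mapsto p-a_{i_pj_p}+a_{i_pl_p}$ is a permutation of $P$. One such
choice is $l_p=j_p$ for all $p$. Every other choice gives a monomial of greater
weight, because summing \eqref{eqn:dominant} over the $p$ with $l_p\neq j_p$
yields
\[
\sum_{p\in P}(\omega_{i_pl_p}-\omega_{i_pj_p})
>\sum_{p\in P}\bigl(h(\sigma(p))-h(p)\bigr)=0.
\]
Here the $p$ with $l_p=j_p$ contribute zero to both sides. Therefore
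$\init_\omega(\det M)=\prod_{p}c_{i_pj_p}$ is a monomial, and
$\omega\notin\cT(I)$.

Conversely, let $X$ be a common solution of $F_1,\dots,F_k$. Order each $A_i$
so that $j=1$ attains the minimum in $F_i(X)$. For real $t>0$ put
\[
c_{ij}(t)=t^{\omega_{ij}}\quad(j\geq2),
\qquad
c_{i1}(t)=-\sum_{j\geq2}t^{\omega_{ij}+(a_{ij}-a_{i1})\cdot X}.
\]
These numbers are nonzero, and the system they define has the root
$(t^{X_1},\dots,t^{X_n})$. So $c(t)\in Z$. As $t\to0$, each
$t^{-\omega_{ij}}c_{ij}(t)$ has a nonzero limit $b_{ij}$. Namely, $b_{ij}=1$
for $j\geq2$, and $-b_{i1}$ is the number of indices $j\geq2$ attaining the
minimum in $F_i(X)$, which is at least one. If $0\neq g\in I$ and $d$ is the
least weight of a term of $g$, then
\[
\init_\omega(g)(b)=\lim_{t\to0}t^{-d}g(c(t))=0.
\]
Thus all of $\init_\omega(I)$ vanishes at $b\in(\CC^*)^m$. No monomial vanishes
there, so $\omega\in\cT(I)$.
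\end{proof}

\begin{ex}
Let $f_1=c_{11}+c_{12}x$ and $f_2=c_{21}+c_{22}x$, and take $\omega=(0,0,0,1)$.
Then $F_1=\min(0,X)$ and $F_2=\min(0,1+X)$ have no common solution. Here
$P=\{0,1,2\}$, and $G_0,G_1,G_2$ are maximized at $0,0,-1$ respectively. The
proof of Lemma~\ref{lem:rows} selects the pairs $(2,1),(2,1),(1,2)$, and hence
the rows $f_2,xf_2,xf_1$. We get
\[
\det M=\det\begin{pmatrix}
c_{21}&c_{22}&0\\ 0&c_{21}&c_{22}\\ 0&c_{11}&c_{12}
\end{pmatrix}
=c_{21}(c_{12}c_{21}-c_{11}c_{22}),
\]
a multiple of the resultant with initial form $c_{12}c_{21}^2$.
\end{ex}

\section{Equations and cones}
\label{sec:consequences}

The proof yields an explicit finite set of equations that cuts out the tropical
resultant. Changing $\omega$ changes each $G_p$ by a bounded function, so $P$
depends only on $\cA$. Let $\cM$ be the Macaulay matrix with columns indexed by
$P$ and with one row for each $x^vf_i$ such that $v\in\ZZ^n$ and
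$v+A_i\subseteq P$.

\begin{cor}
\label{cor:minors}
The $|P|\times|P|$ minors of $\cM$ lie in $I$. A vector $\omega$ belongs to
$\cT(I)$ if and only if none of them has a single term as its initial form.
\end{cor}

\begin{proof}
On $Z$ the matrix $\cM$ has the nonzero kernel vector $(x^q)_{q\in P}$, so
these minors lie in $I$. If $\omega\notin\cT(I)=\cT\cR(\cA)$, then the nonzero
determinant $\det M$ constructed above is one of them, up to sign.
\end{proof}

For completeness we recall how the polyhedral description and the dimension
results of \cite[Sections~2.1 and~2.4]{JY} follow from Theorem~\ref{thm:main}.
We claim no novelty for this deduction. Let $V\subseteq\RR^m$ be the space of
vectors $(\lambda_i-a_{ij}\cdot X)_{ij}$ with $\lambda\in\RR^k$ and
$X\in\RR^n$. This is the row space of the Cayley configuration of $\cA$. Let
$E=(E_1,\dots,E_k)$ run over the tuples of two-element subsets
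$E_i\subseteq\{1,\dots,m_i\}$, and write $v_i=a_{ij}-a_{il}$ when
$E_i=\{j<l\}$.

\begin{cor}[\cite{JY}]
We have $\cT(I)=\bigcup_E\bigl(\RR_{\geq0}\{e_{ij}:j\notin E_i\}+V\bigr)$. The
codimension of this set is $k-\max_E\rank(v_1,\dots,v_k)$, and it can be
computed in polynomial time.
\end{cor}

\begin{proof}
Both indices in $E_i$ attain the minimum in $F_i(X)$, with value $\lambda_i$,
exactly when $\omega_{ij}-(\lambda_i-a_{ij}\cdot X)$ is nonnegative for all $j$
and zero for $j\in E_i$. This gives the union. The projection of $V$ to the
$2k$ coordinates selected by $E$ has dimension $k+\rank(v_1,\dots,v_k)$, which
gives the codimension of each cone. The maximum rank is the largest size of a
linearly independent family of differences $a_{ij}-a_{il}$ with at most one for
each $i$. Such families are the common independent sets of a rational vector
matroid and a partition matroid, and the matroid intersection algorithm finds a
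largest one in polynomial time \cite[Section~41.2]{Sch}.
\end{proof}

\section{Comparison of proofs}
\label{sec:comparison}

The inclusion $\cT\cR(\cA)\subseteq\cT(I)$ is the easy one. Our curve $c(t)$ is
an explicit form of the lift in \cite[Lemma~2.5]{JY}, where the root is also
chosen before the coefficients. The proofs differ in the opposite inclusion.

\subsection*{Projection}
The argument of \cite{JY} is brief because it quotes the theorem that
tropicalization commutes with homomorphisms of tori \cite{ST}. Applied to the
incidence variety, that theorem gives $\cT(I)\subseteq\cT\cR(\cA)$ at once, so
it carries the whole difficulty. Its standard proof uses the Fundamental
Theorem in arbitrary codimension to lift weight vectors to points over an
algebraically closed valued field \cite{JMM,MS}. It also needs a density
statement for these lifts, because the image of a projection need not be
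closed. The route through \cite{DFS} likewise quotes a general result on
tropicalizing images. In Section~\ref{sec:resultants} no point of $\cR(\cA)$
has to be found for this inclusion. The closure needs no argument either, since
a polynomial vanishing on $Z$ already lies in $I$.

\subsection*{Macaulay matrices}
The inclusion can also be reached through a tropical Nullstellensatz.
Maclagan and Rinc\'on \cite{MR} use that of \cite{GP} to prove a projection
theorem for tropical ideals, and one can take the determinant corresponding to
the tropically nonsingular submatrix of \cite{ABG}. The determinant step, in
which the heights cancel along a permutation, is standard \cite{CE,St}; see
also the survey \cite[Section~3]{CEK}. The work lies in finding the rows.

The Canny--Emiris construction forms a coherent mixed subdivision of
$\sum_i\conv(A_i)$ and translates it generically, so that the lattice points
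lie in the relative interiors of maximal cells. It selects a vertex summand of
each cell, and then derives the analogue of \eqref{eqn:dominant} from the
lifted polytopes. In Lemma~\ref{lem:rows} the term $\sqrt{1+|X|^2}$ makes these
steps unnecessary: its bounded slope makes $P$ finite, and its strict convexity
makes \eqref{eqn:dominant} strict. Repeated points, non-generic weights and
lower-dimensional supports need no separate treatment. The price is a matrix
that may be larger than the Canny--Emiris matrix.

\section{Open problems}
\label{sec:open}

\begin{description}
\item[Multiplicities from minors]
Theorem~\ref{thm:main} is an equality of sets, here as in \cite{JY}. The
multiplicities of the cones are the subject of a separate result
\cite[Theorem~2.9]{JY}, which uses tropical elimination theory and which we
have not reproved. Can they be obtained in every codimension by an equally
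elementary argument, starting from the minors in Corollary~\ref{cor:minors}?
\end{description}

\end{document}
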